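\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathcal{L}^2}
\newcommand{\Ind}{\operatorname{Ind}_{Roe}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
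\newcommand{\pr}{\operatorname{pr}}

\title{Homotopy invariance of the Roe index without bounded geometry:\\
lower curvature bounds and a counterexample to the\\ Pedersen--Roe--Weinberger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The homotopy invariance of the signature is a basic link between analysis and topology. On a complete oriented Riemannian $n$-manifold $M$, with a proper isometric action of a discrete group $\Gamma$, the role of the signature is played by the Roe index $\Ind(D_M)\in K_n(C^*(M)^\Gamma)$ of the signature operator. One would like to know which orientation-preserving homotopy equivalences $f:M\to N$ satisfy
\begin{equation}\label{main}
f_\star(\Ind(D_M))=\Ind(D_N).
\end{equation}

Spessato \cite{S1} proved \eqref{main} when $f$ is a Lipschitz-homotopy equivalence, $M$ and $N$ have bounded geometry, and $\Gamma$ acts freely with quotients of bounded geometry. In the same setting he proved the invariance of $L^2$-cohomology. In \cite{S2} he allowed uniformly continuous maps and homotopies, which in bounded geometry can be approximated by Lipschitz ones. Related results, again in bounded geometry, are in \cite{HR2,HSX}. For $L^2$-cohomology, ends of unbounded geometry are allowed in \cite{S3}, provided that $f$ is quasi-isometric on them.

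The most general statement was conjectured in 1995 by Pedersen, Roe and Weinberger \cite{PRW}: the index should be invariant under every \emph{boundedly controlled} homotopy equivalence, with no hypothesis on the local geometry or on the regularity of the maps. They proved this when the control space is the open cone on a finite polyhedron. They left the general case open, and pointed out that it might fail.

We prove two results. The first one replaces bounded geometry by a one-sided curvature bound.

\begin{thmA}
Let $M$ and $N$ be complete, connected, oriented Riemannian $n$-manifolds whose curvature operators are bounded below. Let a countable group $\Gamma$ act properly on both by orientation-preserving isometries. Then every orientation-preserving $\Gamma$-Lipschitz-homotopy equivalence $f:M\to N$ induces isomorphisms in reduced and unreduced $L^2$-cohomology, and satisfies \eqref{main}.
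\end{thmA}

There is no condition on the injectivity radius, no upper curvature bound and no bound on derivatives of the curvature, and the action need not be free. For instance, all complete oriented locally symmetric manifolds are allowed, whatever their cusps and thin parts. The second result shows that the local hypotheses cannot all be removed.

\begin{thmB}
There are complete, simply connected Riemannian $8$-manifolds $M$, $N$ and an orientation-preserving homotopy equivalence $f:M\to N$, with homotopy inverse $g$, such that
\begin{itemize}
\item $f$ and $g$ are quasi-isometries, in the large-scale sense,
\item the homotopies $g\circ f\sim id_M$ and $f\circ g\sim id_N$ have tracks of uniformly bounded diameter,
\item $f_\star(\Ind(D_M))-\Ind(D_N)$ has infinite order in $K_0(C^*(N))$.
\end{itemize}
In particular the conjecture of Pedersen, Roe and Weinberger is false, even rationally.
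\end{thmB}

Two intermediate cases are not settled here: Lipschitz-homotopy equivalences with no curvature bound, and the conjecture for control spaces of bounded geometry. We also do not discuss the $\rho$-class of \cite{S1}. Let us describe the two parts of the paper.

\subsection*{A pull-back operator under a lower curvature bound}
The operator $T_f$ of \cite{S1}, which goes back to Hilsum and Skandalis \cite{HS}, averages over balls smaller than the injectivity radius. We smooth by a function of the Hodge Laplacian instead. A heat kernel estimate bounds the result in terms of the volumes of unit balls, and a Lipschitz-homotopy equivalence preserves these volumes up to a constant, however small they are. Theorem A then follows from the theory of Hilbert--Poincar\'e complexes of Higson and Roe \cite{HR1,HR2}.

\subsection*{Roe index and bounded homotopy equivalences}
The counterexample comes from the Clifford torus of $\CP^{p-1}$, for large primes $p$. The tautological line bundle is flat on this torus, with holonomy $e^{\pm2\pi i/p}$ around each coordinate circle. We give all these circles diameter $1$. Since the holonomy is not $1$, the twisted chain complex has a contraction of bounded propagation, whose coefficients grow with $p$. Bounded surgery ignores the size of the coefficients, and so a certain obstruction vanishes. On the other hand, the bundle almost commutes with all operators of bounded propagation. Therefore it pairs with the $K$-theory of the Roe algebra, and it detects an index of order $p$.

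Detecting indices by almost flat bundles is an idea of Connes, Gromov and Moscovici \cite{CGM}. Bounded surgery and torsion in $K$-homology were combined, for a different purpose, by Dranishnikov, Ferry and Weinberger \cite{DFW}. The passage from $\Q$ to $\Z$ by sums of squares is a controlled version of a classical argument in $L$-theory, see \cite{R81}.

\section{A pull-back operator under a lower curvature bound}

\subsection{Manifolds with curvature bounded below}

In this part all manifolds are complete, connected, oriented and of dimension $n$. We write $\LL(M)$ for the space of square-integrable forms and $d$ for the unique closed extension of the exterior derivative. The Hodge Laplacian is $\Delta=(d+d^*)^2=\nabla^*\nabla+\mathcal R$. The letter $C$ denotes constants which do not depend on points or forms.

\begin{defn}
The manifold $M$ has \textbf{curvature bounded below} if there is $\kappa\geq0$ such that $\mathcal R\geq-\kappa$ on forms of all degrees.
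\end{defn}

\begin{rem}
This is the only curvature hypothesis that we use. It holds if the curvature operator is bounded below \cite{GM}, and so if the sectional curvature is bounded. On $1$-forms it says that $\mathrm{Ric}\geq-\kappa$. Put $v(x):=\vol B_1(x)$. By the Bishop--Gromov inequality,
\begin{equation}\label{doubling}
\vol B_R(x)\leq C_R\,v(x),\qquad v(y)\leq C\,v(x)\ \text{ if } d(x,y)\leq1 .
\end{equation}
\end{rem}

Fix a real even Schwartz function $\varphi$ with $\varphi(0)=1$ whose Fourier transform is supported in $(-1,1)$, and let $\Phi:=\varphi(d+d^*)$. This operator is smoothing, preserves degrees and commutes with $d$, with the Hodge star and with isometries. It has propagation less than $1$ \cite{CGT}.

A \emph{chain map} is a bounded operator which preserves $\dom(d)$ and commutes with $d$. For chain maps we write $A\simeq A'$ if $A-A'=dY+Yd$ on $\dom(d)$, with $Y$ bounded. If $\psi(\lambda^2):=(1-\varphi(\lambda))/\lambda^2$, the choice $Y=d^*\psi(\Delta)$ shows that $\Phi\simeq1$.

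\begin{lem}\label{pointwise}
If $M$ has curvature bounded below, then for all $\alpha\in\LL(M)$ and $x\in M$
\[
|\Phi\alpha|^2(x)\leq\frac{C}{v(x)}\int_{B_1(x)}|\alpha|^2 .
\]
\end{lem}

\begin{proof}
Let $h_t$ be the heat kernel on functions. The Li--Yau estimate \cite{LY} gives $h_t(x,x)\leq C/\vol B_{\sqrt t}(x)$ for $t\leq1$, and $h_t(x,x)$ decreases with $t$. Hence $h_{2t}(x,x)\leq C(1+t^{-n/2})/v(x)$ for all $t>0$. By semigroup domination \cite{HSU} and the Cauchy--Schwarz inequality,
\[
|e^{-t\Delta}\alpha|(x)\leq e^{\kappa t}\int_M h_t(x,y)|\alpha|(y)\,dy\leq e^{\kappa t}h_{2t}(x,x)^{1/2}\|\alpha\| .
\]
Integrating against $t^{n-1}e^{-(\kappa+1)t}dt$ we obtain $|(\kappa+1+\Delta)^{-n}\alpha|(x)\leq Cv(x)^{-1/2}\|\alpha\|$. Since $(\kappa+1+\Delta)^n\Phi$ is bounded, the same estimate holds for $\Phi\alpha$. Finally, $\Phi\alpha(x)$ depends only on the restriction of $\alpha$ to $B_1(x)$.
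\end{proof}

\subsection{The operator $T_f$}

\begin{defn}
A \textbf{$\Gamma$-Lipschitz-homotopy equivalence} is an equivariant Lipschitz map $f:M\to N$ for which there are an equivariant Lipschitz map $g:N\to M$ and equivariant Lipschitz homotopies from $id_M$ to $g\circ f$ and from $id_N$ to $f\circ g$.
\end{defn}

Fix such an $f$, preserving the orientations, between manifolds with curvature bounded below. Let $H_s$ be the homotopy from $id_M$ to $g\circ f$, and let $c$ bound the lengths of the tracks of both homotopies. The maps $f$ and $g$ are coarse equivalences, and they are proper of degree one. In particular they are surjective.

\begin{lem}\label{pullback}
Let $u$ be one of the maps $f$, $g$, $H_s$. Then, with $C$ independent of $s$,
\[
\int|\Phi\alpha|^2(u(x))\,dx\leq C\|\alpha\|^2 .
\]
\end{lem}

\begin{proof}
We claim that $\vol u^{-1}(B_1(y))\leq Cv(y)$. For $u=H_s$ this follows from \eqref{doubling}, because $H_s^{-1}(B_1(y))\subseteq B_{1+c}(y)$. Let $u=f$. If $f(x)\in B_1(y)$ and $x=g(y')$, then $d(y',y)<1+c$. Since $g$ is surjective,
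\[
f^{-1}(B_1(y))\subseteq g(B_{1+c}(y)),
\]
and the right-hand side has volume at most $\mathrm{Lip}(g)^n\vol B_{1+c}(y)\leq Cv(y)$. The case $u=g$ is symmetric. Now Lemma \ref{pointwise}, \eqref{doubling} and Fubini's theorem give
\[
\int|\Phi\alpha|^2(u(x))\,dx\leq C\int|\alpha|^2(y)\,\frac{\vol u^{-1}(B_1(y))}{v(y)}\,dy\leq C\|\alpha\|^2 . \qedhere
\]
\end{proof}

The pull-back of smooth forms by a Lipschitz map commutes with $d$ in the sense of distributions. So, by Lemma \ref{pullback},
\[
T_f:=f^*\Phi,\qquad T_g:=g^*\Phi,\qquad T_{g\circ f}:=(g\circ f)^*\Phi
\]
are $\Gamma$-equivariant chain maps. For a bounded operator $A$ define $A^\dagger$ by $\int A\alpha\wedge\beta=\int\alpha\wedge A^\dagger\beta$. We have $\Phi^\dagger=\Phi$. By completeness, $A^\dagger$ is a chain map if $A$ is.

\begin{prop}\label{equivalence}
We have $T_f^\dagger T_f\simeq1$, $T_gT_f\simeq1$ and $T_fT_g\simeq1$.
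\end{prop}

\begin{proof}
Let $I\omega$ be the integral of $H^*\omega$ along $[0,1]$. For smooth $\omega$ we have $(g\circ f)^*\omega-\omega=dI\omega+Id\omega$ in the sense of distributions, and $|I\omega|(x)\leq C\int_0^1|\omega|(H_s(x))\,ds$. By Lemma \ref{pullback}, $I\Phi$ is bounded. Therefore $T_{g\circ f}\simeq\Phi\simeq1$.

Let $\alpha,\beta\in\LL(N)$ and $\beta'\in\LL(M)$ have compact support. Since $f$ is proper of degree one, the change of variables formula for Lipschitz maps gives
\[
\int_Mf^*\Phi\alpha\wedge f^*\Phi\beta=\int_N\Phi\alpha\wedge\Phi\beta,\qquad
\int_Mf^*\Phi\alpha\wedge(g\circ f)^*\Phi\beta'=\int_N\Phi\alpha\wedge g^*\Phi\beta' .
\]
(In the second formula the chain rule holds almost everywhere on the set where $df$ is invertible, and the integrand vanishes almost everywhere off this set.) Thus $T_f^\dagger T_f=\Phi^2$ and $T_f^\dagger T_{g\circ f}=\Phi T_g$. It follows that $T_f^\dagger T_f\simeq1$ and $T_g\simeq T_f^\dagger$, and so $T_gT_f\simeq1$. Exchanging $f$ and $g$ we get $T_fT_g\simeq1$.
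\end{proof}

\subsection{Lipschitz-homotopy invariance of $L^2$-cohomology and of the Roe index}

We use two results of Higson and Roe.
\begin{itemize}
\item Let two Hilbert--Poincar\'e complexes be analytically controlled over a $C^*$-category $\mathfrak A$ with ideal $\mathfrak J$. If a chain map in $\mathfrak A$ induces an isomorphism in homology which preserves the dualities, then their signatures in $K_n(\mathfrak J)$ agree \cite[\S5]{HR1}.
\item The $L^2$ de Rham complex of a complete oriented manifold is analytically controlled, and its signature is the Roe index of the signature operator \cite[\S5]{HR2}. The proof uses only the Hodge star and functional calculus, so it is equivariant.
\end{itemize}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{equivalence}, $T_f$ induces isomorphisms in reduced and unreduced $L^2$-cohomology. Let $C_0(N)$ act on $\LL(M)$ through $f$. Let $\mathfrak A$ be the closure of the category of equivariant finite propagation operators between $(N,\Gamma)$-modules, and let $\mathfrak J$ be the closure of the locally compact ones. Since $f$ is a coarse map, both de Rham complexes are analytically controlled over $(\mathfrak A,\mathfrak J)$. Their signatures are $f_\star\Ind(D_M)$ and $\Ind(D_N)$. The chain equivalence $T_f$ is equivariant and has propagation at most $1$ over $N$. It preserves the dualities in homology because $T_f^\dagger T_f\simeq1$. Hence \eqref{main} holds.
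\end{proof}

\section{Roe index and bounded homotopy equivalences}

\subsection{Manifolds bounded over a metric space}

From now on there is no group $\Gamma$, and manifolds are smooth and oriented. Let $X$ be a proper metric space.

\begin{defn}
A manifold $N$ is \textbf{bounded over $X$} if it is equipped with a map $c:N\to X$ such that preimages of bounded sets are relatively compact, and the members of some open cover of $N$ have uniformly bounded images. A homotopy equivalence between such manifolds is \textbf{bounded} if it commutes with the control maps up to bounded distance, and the tracks of the homotopies have uniformly bounded images in $X$.
\end{defn}

For a sufficiently large complete metric on $N$ the map $c$ is coarse, and we put
\[
\Sign_X(N):=c_\star\Ind(D_N)\in K_*(C^*(X)).
\]
This class does not depend on the metric. It is invariant under bordisms which are bounded over $X$, by the bordism invariance of the $K$-homology class $[D_N]$; see \cite{PRW,RW}.

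\begin{conj}[Pedersen--Roe--Weinberger \cite{PRW}]
If there is an orientation-preserving bounded homotopy equivalence $M\to N$ over $X$, then $\Sign_X(M)=\Sign_X(N)$.
\end{conj}

\begin{defn}
We say that $N$ is \textbf{boundedly simply connected} if $c(N)$ is coarsely dense in $X$ and for every $r$ there is $r'$ with the following properties, all distances being measured in $X$.
\begin{itemize}
\item Points at distance at most $r$ are joined by a path of diameter at most $r'$.
\item Loops of diameter at most $r$ bound discs of diameter at most $r'$.
\end{itemize}
\end{defn}

In \cite{FP} such a control map is called $(-1)$-, $0$- and $1$-connected. Let $\mathcal C_X(\Z)$ be the category of locally finite based free $\Z$-modules over $X$ and matrices of finite propagation. No bound on the entries is required.

\begin{thm}[Ferry--Pedersen {\cite[\S9]{FP}}; see also {\cite[Appendix C]{R92}}]\label{surgery}
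Let $N$ be boundedly simply connected over $X$, of dimension $n\geq5$. A proper degree one normal map to $N$ has a surgery obstruction in $L_n(\mathcal C_X(\Z))$, the class of its quadratic kernel. If this obstruction vanishes, the map is normally bordant over $X$ to a bounded homotopy equivalence.
\end{thm}

\subsection{Two cycles with the same $K$-homology class}

Fix an odd prime $p=2m+1$ and put $\zeta=e^{2\pi i/p}$. Let a generator $t$ of $G=\Z/p$ act on $\C^p$ by cyclic permutation of the coordinates, and on the sphere $S^p\subset\C^{m+1}$ by multiplication by $\zeta$. Put
\[
\widetilde B:=S^p\times S^1,\qquad B=B_p:=(S^p/G)\times S^1,\qquad \Sigma:=(S^1/G)\times S^1\subset B .
\]
For a $G$-space $E$ let $E_B:=E\times_G\widetilde B$. Let $\T=\{|z_1|=\dots=|z_p|\}\subset\CP^{p-1}$ be the Clifford torus, and define
\[
Y_p:=(\CP^{p-1})_B\xrightarrow{\ \pr\ }B,\qquad Q_p:=\T_B\subset Y_p .
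\]
Thus $Y_p$ is the projective bundle of $(\C^p)_B$. Let $\mathsf L$ be its tautological line bundle.

We consider two closed manifolds over $Y_p$. For the first one, choose a $G$-invariant projective line $\ell\subset\CP^{p-1}$, and let $P_p^\circ\subset Y_p$ be the part of $\ell_B$ which lies over the torus $\Sigma$. It has dimension $4$.

For the second one, let $\widetilde\T:=\{z\in(S^1)^p:\ z_1\cdots z_p=1\}$. The group $\mu_p$ of $p$-th roots of unity acts freely on it by scalars, with quotient $\T$. Let $F$ be the Fermat curve $x^p+y^p=w^p$, on which $\mu_p$ acts by multiplying $w$, with quotient $S^2$. Let $G$ act trivially on $F$, and put
\[
E:=(\widetilde\T\times F)/\mu_p,\qquad Z_p:=E_B\longrightarrow Q_p\subset Y_p .
\]
The dimension of $Z_p$ is $2p+2$, which is divisible by $4$.

For a closed even-dimensional manifold $V$ over $Y_p$, we also write $[D_V]$ for the image in $K_0(Y_p)$ of the class of its signature operator. Let $[\Sigma]\in K_0(B)$ be the class of the Dirac operator of $\Sigma$.

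\begin{lem}\label{classes}
The class $[\Sigma]$ has order $p$. There is an integer $u$ prime to $p$ such that, for all $a\in\Z$ and with a sign independent of $a$,
\[
\pr_\star(\mathsf L^a\cap[D_{P_p^\circ}])=\pm4a\,[\Sigma],\qquad
\pr_\star(\mathsf L^a\cap[D_{Z_p}])=ua\,[\Sigma].
\]
\end{lem}

\begin{proof}
Write $R(G)=\Z[\lambda]/(\lambda^p-1)$ and $I=(\lambda-1)$. Then $K^0(S^p/G)=R(G)/I^{m+1}$ is a summand of $K^0(B)$. The element $(\lambda-1)^m$ has order $p$ in $K^0(B)$, and it is annihilated by all classes of rank zero. The torus $\Sigma$ is the transverse zero set of $m$ sections of the line bundle $\lambda$, so $[\Sigma]$ is Poincar\'e dual to $\pm(\lambda-1)^m$. This proves the first statement. The signature operator of $B$ is a spin$^c$ Dirac operator twisted by a bundle of rank $2^{m+1}$. Hence
\begin{equation}\label{cap}
(\lambda-1)^m\cap[D_B]=\pm2^{m+1}[\Sigma].
\end{equation}

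If $E'$ is a closed even-dimensional $G$-manifold mapping equivariantly to $\CP^{p-1}$, the multiplicativity of the signature operator gives
\begin{equation}\label{fibre}
\pr_\star(\mathsf L^a\cap[D_{E'_B}])=\sign_G(E';\mathsf L^a)\cap[D_B],
\end{equation}
where $\sign_G(E';\mathsf L^a)\in R(G)$ is the equivariant index of the twisted signature operator. The same formula holds over $\Sigma$. On $\Sigma$ every flat bundle is stably trivial, and $[D_\Sigma]=2[\Sigma]$. Since the signature operator of $\ell$ twisted by $\mathsf L^a$ has index $\pm2a$, we obtain the formula for $P_p^\circ$.

Let us compute $\sign_G(E;\mathsf L^a)$. The section $z\mapsto z$ trivializes $\mathsf L$ over $\widetilde\T$, equivariantly for $G$, and it has weight one for $\mu_p$. So $\sign_G(E;\mathsf L^a)$ is the part of $\mu_p$-weight $\pm a$ in the $(G\times\mu_p)$-signature of $\widetilde\T\times F$. The group $\mu_p$ acts trivially on $H^*(\widetilde\T)$. Therefore
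\[
\sign_G(E;\mathsf L^a)=c_{\pm a}\,\gamma,
\]
where $\gamma:=\sign_G(\widetilde\T)$ and the integers $c_b$ are defined by $\sign(\eta,F)=\sum_{b\in\Z/p}c_b\eta^b$ for $\eta\in\mu_p$.

We apply the $G$-signature theorem \cite{AS} to both factors. Each $\eta\neq1$ has $p$ fixed points on $F$, and it acts by $\eta$ on their tangent lines. So
\[
\sign(\eta,F)=\pm p\,\frac{\eta+1}{\eta-1}=\mp\sum_{b=1}^{p-1}(p-2b)\eta^b .
\]
The two outer terms also agree at $\eta=1$, where they vanish. Hence $c_b\equiv\pm2b \pmod p$ for all $b$, with a fixed sign.

The element $t$ has $p$ fixed points on $\widetilde\T$, the scalars. They all have the same oriented tangent representation, with rotation angles $2\pi j/p$, $1\leq j\leq m$. So
\[
\gamma(1)=0,\qquad \gamma(t)=\pm i^m\,p\prod_{j=1}^m\cot\frac{\pi j}{p}=\pm i^m\sqrt p .
\]
For $k\geq1$, evaluation at $t$ identifies $I^k$ with the ideal $(\zeta-1)^k$ of $\Z[\zeta]$, and $p$ generates $(\zeta-1)^{2m}$. Therefore $\gamma\in I^m\setminus I^{m+1}$. By \eqref{cap}, $\gamma\cap[D_B]$ is a nonzero multiple of $[\Sigma]$, and \eqref{fibre} gives the formula for $Z_p$.
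\end{proof}

We now use a theorem of Sullivan (\cite[Chapter 6]{Su}, \cite[Chapter 4]{MM}; see \cite{RW} for the comparison with the analytic class). For a finite complex $Y$, the map $[V]\mapsto[D_V]$ induces an isomorphism
\[
\Omega^{SO}_{4*}(Y)\otimes_{\Omega^{SO}_{4*}}\Z[\tfrac12]\ \cong\ KO_0(Y)[\tfrac12]\subset K_0(Y)[\tfrac12],
\]
where $\Omega_{4*}^{SO}$ acts on $\Z[\frac12]$ through the signature.

\begin{cor}\label{bordism}
There are $e\geq0$ and a positive integer $k_p$ prime to $p$ with the following property. If $P_p$ is the disjoint union of $k_p$ copies of $P_p^\circ$, then in $\Omega_{4*}^{SO}(Y_p)$
\[
[P_p]=2^e[Z_p]+\sum_i\big([V_i\times W_i]-\sign(W_i)[V_i]\big).
\]
Here the sum is finite, $V_i$ and $W_i$ are closed manifolds of dimensions divisible by $4$, and $V_i\times W_i$ maps to $Y_p$ through $V_i$.
\end{cor}

\begin{proof}
By the projective bundle theorem, a class $x\in K_0(Y_p)$ is determined by the classes $\pr_\star(\mathsf L^a\cap x)$, $0\leq a<p$. So Lemma \ref{classes} gives $[D_{Z_p}]=k[D_{P_p^\circ}]$ with $0<k<p$. Apply Sullivan's theorem, clear the denominators and put $k_p=2^ek$.
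\end{proof}

\subsection{The control space}

A \textbf{coordinate circle} is an orbit, inside a fibre of $Q_p\to B$, of the rotations of one homogeneous coordinate. This is well defined because $G$ permutes the coordinates.

Give $Y_p$ the Riemannian metric induced by the product of the Fubini--Study and round metrics, with all lengths multiplied by a number $\Lambda_p$. In Lemma \ref{loops} and Proposition \ref{flat} we impose finitely many lower bounds on each $\Lambda_p$.

The fixed point $[1:\dots:1]$ defines a section of $\pr$. Let $O_p$ be the image under this section of the two circle factors of $\Sigma$. They meet in one point and generate $\pi_1(Y_p)\cong\Z/p\times\Z$. Glue a round hemisphere of the appropriate radius along each of them, and identify their common point with the point $p^2$ of a ray $[0,\infty)$. Doing this for all odd primes we obtain a space $X$.

\begin{defn}
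A path in $X$ is \textbf{admissible} if it is a finite concatenation of rectifiable paths and of \textbf{jumps}, which are arcs of coordinate circles. Its \textbf{cost} is the length of the rectifiable parts plus the number of jumps. The distance $d_X(x,y)$ is the infimum of the costs of the admissible paths from $x$ to $y$.
\end{defn}

Distances smaller than $1$ are not affected by the jumps, and $X$ is a proper metric space. Coordinate circles have diameter at most $1$. The ray and the hemispheres do not shorten distances in $Y_p$, and $\pr:Y_p\to B_p$ is $\Lambda_p^{-1}$-Lipschitz for the unscaled metric of $B_p$. The $4$-manifold
\[
P:=\bigsqcup_pP_p
\]
is bounded over $X$.

\begin{lem}\label{loops}
Suppose that the $\Lambda_p$ are large enough. Then for every $r$ there is $r'$ such that each loop of diameter at most $r$ in $X$ extends to a map of a disc with finitely many holes, with image of diameter at most $r'$, which sends the boundary of each hole into a coordinate circle.
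\end{lem}

\begin{proof}
After a small homotopy the loop is admissible. Cut it into pieces of cost at most $1$, and join the cut points to the base point by paths of cost at most $r+1$. This reduces the problem to admissible loops of cost at most $2r+3$.

Any finite number of the $Y_p$, with their hemispheres and an initial segment of the ray, lie in a compact simply connected subset of $X$. A loop inside the ray or inside a hemisphere contracts in a set of comparable diameter. So we may assume that the loop meets just one $Y_p$, with $p$ large in terms of $r$. We retract its excursions into the ray and the hemispheres onto $Y_p$. We get a loop in $Y_p$ of cost at most $r_1:=4r+6<p$.

If it has no jumps, it lies in a Riemannian ball of radius $r_1$, which is contractible for $\Lambda_p$ large. Otherwise let $x$ be the initial point of a jump. The loop lies over a small ball of $B$, over which $Y_p$ is a Riemannian product and the coordinate rotations are isometries. Let $\T'$ be the orbit of $x$ under the rotations of those coordinates which are used in the jumps. The jumps do not change the Riemannian distance from $\T'$, so the loop lies in the Riemannian $r_1$-neighbourhood of $\T'$. For fixed $p$ there are finitely many such tori up to local isometries of $Y_p$, so for $\Lambda_p$ large their $p$-neighbourhoods are tubular. Our neighbourhood has $d_X$-diameter at most $3r_1$, and its fundamental group $\pi_1(\T')$ is generated by coordinate circles.
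\end{proof}

\subsection{Non-vanishing of the Roe index}

Put $Y=\bigsqcup Y_p$ and $O=\bigsqcup O_p$, with the metric $d_X$. Choose countable dense sets $S_p\subset Y_p$ such that $S_p\cap O_p$ is dense in $O_p$. We represent $C^*(Y)$ on $\bigoplus H_p$, where $H_p=\ell^2(S_p)\otimes\ell^2$, and we write operators as matrices $(T_{xy})$.

We use the following elementary estimate. If $\phi$ is a bounded complex function and $|\phi(x)-\phi(y)|\leq\delta$ whenever $T_{xy}\neq0$, then
\begin{equation}\label{comm}
\|[T,\phi]\|\leq6\delta\|T\| .
\end{equation}
Indeed, for real $\phi$ let $\phi'=\delta\lfloor\phi/\delta\rfloor$. Then $T$ is block tridiagonal for the level sets of $\phi'$, so $\|[T,\phi']\|\leq2\delta\|T\|$, while $\|[T,\phi-\phi']\|\leq\delta\|T\|$.

The next lemma is the analytic point of the construction.

\begin{lem}\label{rankone}
Let $S$ be a countable metric space, and let $x\mapsto\pi(x)\in M_p(\C)$ be a family of rank one projections. For $k\in\Z/p$ and $\varepsilon\in\{\pm1\}^p$ put
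\[
\phi_{k,\varepsilon}:=\sum_{j\in\Z/p}\varepsilon_j\,\pi_{j,j+k}.
\]
Suppose that all these functions vary by at most $\delta$ on pairs of points at distance at most $2R$. Then every operator $T$ on $\ell^2(S)\otimes\ell^2$ of propagation at most $R$ satisfies
\[
\|[T\otimes1,\pi]\|\leq8\delta\sqrt p\,\|T\|.
\]
\end{lem}

\begin{proof}
Assume that $\|T\|=1$, and write $T$ for $T\otimes1$. Put $A:=\pi T^*(1-\pi)T\pi$. It has propagation at most $2R$ and norm at most $1$, and
\[
0\leq A\leq A+(1-\pi)T^*\pi T(1-\pi)=[T,\pi]^*[T,\pi].
\]
Let $\Tr$ be the partial trace over $\C^p$, and let $\mathbb E$ be the average over $\varepsilon$. By \eqref{comm},
\[
0\leq\Tr A\leq\sum_{j,l}[T,\pi_{jl}]^*[T,\pi_{jl}]
=\sum_k\mathbb E\,[T,\phi_{k,\varepsilon}]^*[T,\phi_{k,\varepsilon}]\leq36p\delta^2 .
\]
Since $A=\pi A\pi$ and $\pi$ has rank one, the $(x,y)$ entry of $\pi(\Tr A)\pi$ is $\operatorname{tr}(\pi(x)\pi(y))A_{xy}$. Moreover
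\[
1-\operatorname{tr}(\pi(x)\pi(y))=\tfrac12\sum_{j,l}|\pi_{jl}(x)-\pi_{jl}(y)|^2
=\tfrac12\sum_k\mathbb E\,|\phi_{k,\varepsilon}(x)-\phi_{k,\varepsilon}(y)|^2 .
\]
Therefore
\[
A-\pi(\Tr A)\pi=\tfrac12\sum_k\mathbb E\,[\overline{\phi_{k,\varepsilon}},[\phi_{k,\varepsilon},A]],
\]
which has norm at most $18p\delta^2$ by \eqref{comm}. So $\|(1-\pi)T\pi\|^2=\|A\|\leq54p\delta^2$. The same holds for $T^*$, and $\|[T,\pi]\|$ is the larger of $\|(1-\pi)T\pi\|$ and $\|(1-\pi)T^*\pi\|$.
\end{proof}

The bundle $(\C^p)_B$ is the orthogonal sum of the trivial line spanned by $(1,\dots,1)$ and of its complement. Embed it smoothly and isometrically in a trivial bundle, in such a way that this line becomes constant. Then $\mathsf L$ is the range of a matrix-valued projection $\pi_p$ on $Y_p$, and the restriction of $\pi_p$ to $O_p$ is a constant projection $\pi_p^0$.

The slant product with the class of the diagonal is an isomorphism $K_0(B)\to K^0(B)$. So there is a smooth projection $b_p$ in a matrix algebra over $C(B)\otimes C(B)$ whose pairing with $[\Sigma]$,
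\[
\langle b_p,[\Sigma]\rangle\in K^0(B),
\]
has order $p$. We pull back $b_p$ to $Y_p$ in the first variable, and obtain two projections in a matrix algebra over $C(Y_p)\otimes C(B_p)$:
\[
q_p:=\pi_p\otimes b_p,\qquad q_p^0:=\pi_p^0\otimes b_p .
\]
None of these choices depends on $\Lambda_p$.

\begin{prop}\label{flat}
If $\Lambda_p$ is large enough, then for every integer $1\leq R\leq p$ and every operator $T$ on $H_p$ of norm at most $1$ and propagation at most $R$,
\[
\|[T,q_p]\|+\|[T,q_p^0]\|\leq\frac{73R}{\sqrt p}.
\]
\end{prop}

\begin{proof}
Fix $p$, and write $o(1)$ for quantities which tend to $0$ as $\Lambda_p\to\infty$, uniformly in $T$ and $R$. By \eqref{comm}, the commutator of $T$ with a fixed smooth matrix function of $B$ is $o(1)$. This applies to $b_p$, uniformly in its second variable. So it remains to estimate $[T,\pi_p]$.

Choose smooth real functions $\rho_i$ on $B$ with $\sum\rho_i^2=1$, compactly supported in open balls $U_i$. Then $\|T-\sum\rho_iT\rho_i\|=o(1)$. If $T_i$ is the compression of $T$ to $\pr^{-1}(\operatorname{supp}\rho_i)$, it follows that
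\[
\|[T,\pi_p]\|\leq\max_i\|[T_i,\pi_p]\|+o(1).
\]
Identify $\pr^{-1}(U_i)$ with $\CP^{p-1}\times U_i$. There $\pi_p=\iota\pi\iota^*$, where $\iota$ is a smooth isometry-valued function on $U_i$ and $\pi$ is the tautological projection of $\CP^{p-1}$. So $\|[T_i,\pi_p]\|\leq\|[T_i,\pi]\|+o(1)$.

On the Clifford torus all entries of $\pi$ have modulus $1/p$. The rotation of one coordinate changes at most two terms of $\phi_{k,\varepsilon}$. Hence a jump changes $\phi_{k,\varepsilon}$ by at most $4/p$. Two points over $\operatorname{supp}\rho_i$ at distance at most $2R$ are joined by an admissible path of cost less than $2R+1$, which stays over $U_i$. It has at most $2R$ jumps, and its rectifiable parts change $\phi_{k,\varepsilon}$ by $o(1)$. So Lemma \ref{rankone} applies with $\delta=9R/p$, and it gives $\|[T_i,\pi]\|\leq72R/\sqrt p$.
\end{proof}

\begin{prop}\label{nonzero}
The class $\Sign_X(P)$ has infinite order in $K_0(C^*(X))$.
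\end{prop}

\begin{proof}
An operator $T$ of finite propagation on $\bigoplus H_p$ is block diagonal, apart from finitely many blocks. Let $T_p$ be its diagonal blocks. By Proposition \ref{flat}, the formulas $T\mapsto(q_pT_pq_p)_p$ and $T\mapsto(q_p^0T_pq_p^0)_p$ define two $*$-homomorphisms
\[
C^*(Y)\longrightarrow\prod_p\big(\mathcal K\otimes C(B_p)\big)\Big/\bigoplus_p\big(\mathcal K\otimes C(B_p)\big).
\]
The difference of the induced maps gives a homomorphism
\[
\Theta:K_0(C^*(Y))\longrightarrow\prod_pK^0(B_p)\Big/\bigoplus_pK^0(B_p).
\]

Represent $[D_{P_p}]\in K_0(Y_p)$ by a pseudolocal, essentially unitary contraction $F_p$ on $H_p$ of propagation at most $1$. The class $\Sign_Y(P)$ is given by the usual index idempotent of $\bigoplus F_p$, whose entries are fixed polynomials in this operator and its adjoint. By Proposition \ref{flat}, the compression of its $p$-th block by $q_p$ differs from the index idempotent of $q_pF_pq_p$ by a term whose norm tends to $0$. The index of $q_pF_pq_p$ is the pairing $\langle q_p,[D_{P_p}]\rangle$. The same holds for $q_p^0$. So, by Lemma \ref{classes},
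\[
\Theta(\Sign_Y(P))=\big(\langle b_p,\pr_\star((\mathsf L-1)\cap[D_{P_p}])\rangle\big)_p
=\big(\pm4k_p\langle b_p,[\Sigma]\rangle\big)_p .
\]
The $p$-th entry has order $p$. Hence this element has infinite order.

Let $X_0$ be the union of the ray and the hemispheres. Then $X=Y\cup X_0$ and $Y\cap X_0=O$. Every admissible path from $Y$ to $X_0$ meets $O$, so this decomposition is coarsely excisive. By \cite{HRY} the sequence
\[
K_0(C^*(O))\longrightarrow K_0(C^*(Y))\oplus K_0(C^*(X_0))\longrightarrow K_0(C^*(X))
\]
is exact. Since $q_p=q_p^0$ on $O_p$, the map $\Theta$ vanishes on the image of $K_0(C^*(O))$. So no nonzero multiple of $\Sign_Y(P)$ maps to zero in $K_0(C^*(X))$.
\end{proof}

\subsection{Vanishing of the surgery obstruction}

For $\mathsf k=\Z$ or $\Q$, let $\A_{\mathsf k}$ be the following additive category, with the involution given by transposition. An object is a sequence, indexed by $p$, of finitely generated free $\mathsf k$-modules with bases mapped to $Y_p$. A morphism is a sequence of matrices whose propagation is bounded uniformly in $p$. Direct sum gives a functor $\A_\Z\to\mathcal C_X(\Z)$. Let $\A_\Q^\natural$ be the idempotent completion of $\A_\Q$.

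We use Ranicki's $L$-theory of additive categories \cite{R89}, \cite[\S1]{R92}. The group $L_0=L_{4j}$ is the cobordism group of finite quadratic Poincar\'e complexes. It is also the group of nonsingular quadratic forms modulo the hyperbolic forms $H(U)$. Shifting degrees by $2j$, we regard every $4j$-dimensional complex as $0$-dimensional. Over $\Q$ quadratic and symmetric structures agree, and such a structure can be given by a single symmetric chain map.

A finely triangulated closed manifold $V$ over $Y_p$ has a symmetric Poincar\'e complex $\sigma(V)$, which we take with rational coefficients. We recall some standard facts, see \cite[\S3]{FP} and \cite{RY}. By subdividing, one can make the propagation of all the structure maps as small as one wishes, including a homotopy inverse of the duality and the corresponding homotopies. The same is true for the Poincar\'e pair of a bordism, and for the equivalence $\sigma(V\times W)\simeq\sigma(V)\otimes\sigma(W)$. A map or a homotopy which moves points by at most $r$ in $Y_p$ induces a chain map or a chain homotopy of propagation at most $r+1$.

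The dimensions of the $Z_p$ tend to infinity. So a sequence such as $(\sigma(Z_p))_p$ is a Poincar\'e complex in $\A_\Q$ which is \emph{unbounded} in both directions. The formulas for pairs, unions and algebraic surgery make sense for such complexes, and the next lemma shows that they are sufficient for our purpose.

\begin{lem}\label{truncate}
Let $(C,\phi)$ be a finite $0$-dimensional symmetric Poincar\'e complex in $\A_\Q$. If it bounds a Poincar\'e pair $(j:C\to C',(\delta\phi,\phi))$ with $C'$ possibly unbounded, then its class in $L_0(\A_\Q^\natural)$ is zero.
\end{lem}

\begin{proof}
Algebraic surgery on the pair gives a complex with terms $C_r\oplus C'_{r+1}\oplus(C'_{1-r})^*$. It is contractible because the pair is Poincar\'e.

Choose $s\geq2$ such that $C_r=0$ for $|r|\geq s$, and replace $C'_r$ by $0$ for $r\notin[-s,s+1]$. The components $(C'_{1-r})^*\to C'_r$ of $\delta\phi$ with $r\in[-s,s+1]$ still define a symmetric pair. Indeed, the relation to be checked is between maps $(C'_{-r})^*\to C'_r$. It is empty for $|r|>s$, and for $|r|\leq s$ it involves only terms which we have kept. Surgery on this finite pair gives a finite Poincar\'e complex $C''$, which is cobordant to $C$ and agrees with the contractible complex above in degrees $|r|\leq s$.

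In particular $dh+h'd=1$ on $C''_0$ for some morphisms $h$, $h'$. Then $dh$ is an idempotent, the differential maps $C''_1$ onto its image by a split surjection, and it is split injective on the complementary summand. So, in $\A_\Q^\natural$, the complex $C''$ is homotopy equivalent to a direct sum $C_+\oplus C_-$ of complexes concentrated in positive and in negative degrees. The duality exchanges the two summands. Hence the projection onto $C_+$ is a null-cobordism.
\end{proof}

\begin{prop}\label{rational}
The class of $\sigma(P)=(\sigma(P_p))_p$ in $L_0(\A_\Q^\natural)$ is zero.
\end{prop}

\begin{proof}
We first show that $\sigma(Z_p)$ is null-cobordant, with propagation bounded independently of $p$. Multiplication by $\zeta$ on the factor $\widetilde\T$ induces a diffeomorphism $\tau$ of $Z_p$ of order $p$. The map $Z_p\to Y_p$ is $\tau$-invariant, and
\[
Z_p/\langle\tau\rangle=Q_p\times(F/\mu_p)=Q_p\times S^2 .
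\]
Use a fine $\tau$-invariant triangulation which descends to the quotient. Then $\tau$ has propagation $0$. Translation by the path
\[
s\longmapsto e^{2\pi is/p}\,(e^{-2\pi is},1,\dots,1)\in\widetilde\T,\qquad 0\leq s\leq1,
\]
is a homotopy from the identity to $\tau$ on the $G$-cover $E\times\widetilde B$ of $Z_p$. Its tracks map to coordinate circles, so it induces a chain homotopy of propagation at most $2$. We compose it with the transfer and the projection of this cover, and divide by $p$. We obtain a rational chain homotopy $h$ on $Z_p$, of propagation at most $2$, such that
\[
\tau-1=dh+hd .
\]
Then $(1+\tau+\dots+\tau^{a-1})h$ is a homotopy from $1$ to $\tau^a$ with the same propagation. So the identity is homotopic to the projection $\frac1p\sum_a\tau^a$, whose image is the chain complex of the quotient. Thus $Z_p\to Q_p\times S^2$ is a rational chain equivalence, with uniformly bounded propagation. It has degree $p$, so it identifies $\sigma(Z_p)$ with the complex of $Q_p\times S^2$ whose duality is multiplied by $p$. This complex bounds the Poincar\'e pair of $Q_p\times D^3$, with duality multiplied by $p$.

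Next let $W$ be a closed manifold of dimension divisible by $4$. Its intersection form is unimodular over $\Z$, so $\sigma(W)$ is cobordant to $\sign(W)$ copies of the form $\langle1\rangle$. We tensor such a cobordism with $\sigma(V)$. It follows that $\sigma(V\times W)$ is cobordant to $\sign(W)$ copies of $\sigma(V)$, with arbitrarily small propagation.

Now use Corollary \ref{bordism} for all $p$ at once. The bordisms give one unbounded cobordism in $\A_\Q$ from $\sigma(P)$ to the sequence of complexes of the right-hand sides. The two preceding paragraphs give, by direct sum, an unbounded null-cobordism of this sequence. We glue the two and apply Lemma \ref{truncate}.
\end{proof}

\begin{lem}\label{sixteen}
The kernel of $L_0(\A_\Z)\to L_0(\A_\Q^\natural)$ is annihilated by $16$.
\end{lem}

\begin{proof}
A skew-symmetric integer matrix has the form $\chi-\chi^{T}$, with $\chi$ of no larger propagation. So a quadratic form in $\A_\Z$ is determined by its symmetric form. Let $(V,\beta)$ be the symmetric form of an element of the kernel. Over $\Q$ we have $(V,\beta)\oplus H(U)\cong H(U')$, with $U$ and $U'$ in $\A_\Q^\natural$. Adding a complement of $U$ to both, we may assume that $U$ comes from $\A_\Z$, and we absorb $H(U)$ into $V$. The automorphism $\operatorname{diag}(1,-1)$ of $H(U')$ then gives a morphism $J=(J_p)$ of $V$ in $\A_\Q$ such that
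\[
J^2=1,\qquad J^\dagger=-J,
\]
where $\dagger$ now denotes the adjoint for $\beta$.

Choose integers $n_p\geq1$ such that $n_pJ_p$ is integral. Write $n_p^2-1$ as a sum of four squares. Quaternion multiplication gives $w_p\in M_4(\Z)$ with $w_pw_p^{T}=w_p^{T}w_p=n_p^2-1$. On $(V_p\otimes\Z^4)\oplus(V_p\otimes\Z^4)$ consider
\[
A_p:=\begin{pmatrix}n_pJ_p\otimes1&1\otimes w_p\\-1\otimes w_p^{T}&-n_pJ_p\otimes1\end{pmatrix}.
\]
This is an integer matrix with the same propagation as $J_p$, and $A_p^2=1$, $A_p^\dagger=-A_p$. So $(A_p)$ is an isometry in $\A_\Z$ from $8$ copies of $(V,\beta)$ to $8$ copies of $(V,-\beta)$.
\end{proof}

Let $K$ be a K3 surface. It is almost parallelizable, so the map $K\to S^4$ which collapses the complement of a disc is a degree one normal map. We may assume that it is a diffeomorphism over a disc $D^4\subset S^4$. The signature of $K$ is $-16$.

\begin{cor}\label{obstruction}
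The disjoint union of $16$ copies of the normal map $P\times K\to P\times S^4$ has zero surgery obstruction in $L_8(\mathcal C_X(\Z))$.
\end{cor}

\begin{proof}
The quadratic kernel of one copy defines an element of $L_8(\A_\Z)$. Over $\Q$ its symmetrization is $\sigma(P\times K)-\sigma(P\times S^4)=-16\,\sigma(P)$. Apply Proposition \ref{rational} and Lemma \ref{sixteen}.
\end{proof}

\subsection{Failure of bounded homotopy invariance}

It remains to make the target boundedly simply connected and to choose the metrics.

\begin{lem}\label{connect}
The normal map of Corollary \ref{obstruction} can be modified, by bordisms over $X$ of its source and its target, into a normal map with zero obstruction whose target $N$ is boundedly simply connected.
\end{lem}

\begin{proof}
Add to source and target one $8$-sphere over each point of a locally finite $1$-dense subset of $X$. Call the new target $N_0$, and triangulate it so that the simplices have diameter at most $1$ in $X$. Attach to $N_0\times[0,1]$ an oriented $1$-handle for each pair of vertices at distance at most $30$ in $X$. Then attach a $2$-handle for each loop made of at most three edges, old or new. This is a locally finite family of handles, and we map each of them to the image of one of its vertices. Let $N$ be the new boundary.

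Moving only in the direction of $S^4$, we can place all the attaching spheres in the region where the normal map is a diffeomorphism and the bundle coming from $S^4$ is trivialized. So we can perform the same surgeries on the source. This does not change the quadratic kernel.

The trace is obtained from $N$ by attaching handles of index $7$ and $8$. So it is enough to check the connectivity conditions for the $2$-skeleton of the Rips complex, at scale $30$, of the set of vertices. The condition on paths follows from the definition of $d_X$. Given an edge loop, replace each edge by an admissible path of cost at most $31$ and apply Lemma \ref{loops}. Triangulate the resulting disc with holes finely, and send each of its vertices to a vertex of $N_0$ within distance $1$. Triangles go to triangles of the Rips complex. The boundary of a hole goes to a set of diameter at most $3$, and so it can be filled. An original edge, together with the edge path which replaces it, lies within distance $30$ of a vertex near the middle of that path, and so it can be filled too.
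\end{proof}

\begin{lem}\label{metric}
Let $N$ be boundedly simply connected over $X$, of dimension at least $3$. Then $N$ has a complete Riemannian metric for which $c:N\to X$ is a quasi-isometry.
\end{lem}

\begin{proof}
Choose a complete metric $g_0$ whose unit balls have uniformly bounded images, and a maximal $1$-separated set $S\subset N$. By the definition of $d_X$ there is $s$ such that any two points of $S$ at distance $r$ in $X$ are joined by a chain in $S$ with at most $Cr+C$ steps, each of size at most $s$ in $X$. Join each pair of points of $S$ at distance at most $s$ in $X$ by an embedded arc. We can take these arcs of uniformly bounded diameter in $X$, and disjoint apart from their end points.

Remove from each arc two end pieces of $g_0$-length at most $1$, and thicken what is left to a closed ball $U_i$. We take these balls disjoint, locally finite and of uniformly bounded diameter in $X$. In each $U_i$ we stretch a thin collar of the boundary in the normal direction until it has width $1$, and we shrink the remaining core until it has diameter at most $1$.

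In the new metric the ends of each arc are at distance at most $5$, and every point is within distance $1$ of $S\cup\bigcup U_i$. So distances in $N$ are bounded by an affine function of distances in $X$. Conversely, a path of length less than $1$ either lies in one $U_i$, or avoids all the cores and has $g_0$-length less than $1$. In both cases its image in $X$ has bounded diameter. So $c$ is a quasi-isometry. In particular closed balls are compact and the metric is complete.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{surgery} to the normal map of Lemma \ref{connect}. We obtain an orientation-preserving bounded homotopy equivalence $f:M\to N$ of $8$-manifolds over $X$. By bordism invariance and multiplicativity,
\[
\Sign_X(M)-\Sign_X(N)=16\big(\Sign_X(P\times K)-\Sign_X(P\times S^4)\big)=-256\,\Sign_X(P).
\]
By Proposition \ref{nonzero} this class has infinite order. This disproves the conjecture.

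The manifold $N$ is boundedly simply connected, and hence so is $M$. Give both the metrics of Lemma \ref{metric}. Then $f$ and its homotopy inverse are quasi-isometries, and the homotopies have uniformly bounded tracks. Finally, $c_\star:K_0(C^*(N))\to K_0(C^*(X))$ sends
\[
f_\star(\Ind(D_M))-\Ind(D_N)
\]
to $\Sign_X(M)-\Sign_X(N)$. So this difference has infinite order.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CGM} A. Connes, M. Gromov, H. Moscovici, \emph{Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris 310 (1990), 273--277.

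\bibitem{DFW} A. Dranishnikov, S. Ferry, S. Weinberger, \emph{Large Riemannian manifolds which are flexible}, Ann. of Math. 157 (2003), 919--938.

\bibitem{FP} S. Ferry, E. K. Pedersen, \emph{Epsilon surgery theory}, in: Novikov conjectures, index theorems and rigidity, Vol. 2, London Math. Soc. Lecture Note Ser. 227, 1995, 167--226.

\bibitem{GM} S. Gallot, D. Meyer, \emph{Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne}, J. Math. Pures Appl. 54 (1975), 259--284.

\bibitem{HSU} H. Hess, R. Schrader, D. A. Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. 44 (1977), 893--904.

\bibitem{HR1} N. Higson, J. Roe, \emph{Mapping surgery to analysis I: analytic signatures}, K-Theory 33 (2004), 277--299.

\bibitem{HR2} N. Higson, J. Roe, \emph{Mapping surgery to analysis II: geometric signatures}, K-Theory 33 (2004), 301--324.

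\bibitem{HRY} N. Higson, J. Roe, G. Yu, \emph{A coarse Mayer--Vietoris principle}, Math. Proc. Cambridge Philos. Soc. 114 (1993), 85--97.

\bibitem{HSX} N. Higson, T. Schick, Z. Xie, \emph{$C^*$-algebraic higher signatures and an invariance theorem in codimension two}, arXiv:1710.02090.

\bibitem{HS} M. Hilsum, G. Skandalis, \emph{Invariance par homotopie de la signature \`a coefficients dans un fibr\'e presque plat}, J. Reine Angew. Math. 423 (1992), 73--99.

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{MM} I. Madsen, R. J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, 1979.

\bibitem{PRW} E. K. Pedersen, J. Roe, S. Weinberger, \emph{On the homotopy invariance of the boundedly controlled analytic signature of a manifold over an open cone}, in: Novikov conjectures, index theorems and rigidity, Vol. 2, London Math. Soc. Lecture Note Ser. 227, 1995, 285--300.

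\bibitem{R81} A. Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Math. Notes 26, Princeton Univ. Press, 1981.

\bibitem{R89} A. Ranicki, \emph{Additive $L$-theory}, K-Theory 3 (1989), 163--195.

\bibitem{R92} A. Ranicki, \emph{Algebraic $L$-theory and topological manifolds}, Cambridge Tracts in Math. 102, 1992.

\bibitem{RY} A. Ranicki, M. Yamasaki, \emph{Controlled $L$-theory}, Geom. Topol. Monogr. 9 (2006), 105--153.

\bibitem{RW} J. Rosenberg, S. Weinberger, \emph{The signature operator at 2}, Topology 45 (2006), 47--63.

\bibitem{S1} S. Spessato, \emph{Lipschitz-homotopy invariants: $L^2$-cohomology, Roe index and $\rho$-class}, Ph.D. thesis, arXiv:2109.07400.

\bibitem{S2} S. Spessato, \emph{Uniform homotopy invariance of Roe Index of the signature operator}, arXiv:2201.01157.

\bibitem{S3} S. Spessato, \emph{$L^2$-cohomology and quasi-isometries on the ends of unbounded geometry}, arXiv:2212.10188.

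\bibitem{Su} D. Sullivan, \emph{Geometric topology: localization, periodicity and Galois symmetry (the 1970 MIT notes)}, K-Monographs in Math. 8, Springer, 2005.

\end{thebibliography}

\end{document}
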